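# The fundamental equation of information: stability and nonnegative solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fundamental equation of information is stable in the sense of Hyers and Ulam: every function satisfying it up to an error ε is within 163ε of an exact solution. No regularity is assumed. This solves a problem of Székelyhidi published in 1991. The same constant works for every degree and in every dimension. We also determine all nonnegative information functions, which proves a 1981 conjecture of Lawrence. Both proofs work with a two-variable form of the equation, which can be read as information loss in the sense of Baez, Fritz and Leinster.

## 1. Introduction

The *fundamental equation of information* is

$$
f(x)+(1-x)f\Big(\frac{y}{1-x}\Big)=f(y)+(1-y)f\Big(\frac{x}{1-y}\Big).\tag{1}
$$

Its *open domain* is $x,y>0$, $x+y<1$. Its *closed domain* is $x,y\in[0,1)$, $x+y\le1$. It is the equation behind Faddeev's characterization of entropy, and it is satisfied by

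$$S(x)=-x\log_2x-(1-x)\log_2(1-x).$$

An *information function* is a solution $f:[0,1]\to\mathbb R$ on the closed domain with $f(0)=f(1)$ and $f(1/2)=1$.

There is a standard generalization. Let $P=(0,\infty)^k$ and $U=(0,1)^k$. Operations and inequalities on vectors are coordinatewise, and $1$ also denotes $(1,\dots,1)$. For $\alpha\in\mathbb R^k$ put $M(u)=\prod_i u_i^{\alpha_i}$. The equation of degree $\alpha$, for $f:U\to\mathbb R$, is

$$
f(x)+M(1-x)f\Big(\frac{y}{1-x}\Big)=f(y)+M(1-y)f\Big(\frac{x}{1-y}\Big)
\qquad(x,y,x+y\in U).\tag{2}
$$

For $k=1$ it governs the Tsallis entropies. For $k=2$ and $\alpha=(1,0)$ it governs the Kullback–Leibler divergence.

### Previous results

**Stability.** Székelyhidi [18] asked whether every approximate solution of (1) is uniformly close to an exact one. Later work settled the other degrees but left this case open; see [7, 8, 10].

- Maksa [15] proved stability for $k=1$ and $0<\alpha\ne1$ on the closed domain.
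- Gselmann [8], extending joint work with Maksa, proved it on both domains for $k=1$ and every $\alpha\neq1$. For $\alpha>0$ her constant on the open domain is
$$K(\alpha)=|2^{1-\alpha}-1|^{-1}\Big(3+12\cdot2^\alpha+\frac{32\cdot3^{\alpha+1}}{1-2^{-\alpha}}\Big).$$
It diverges as $\alpha$ tends to $0$, $1$ or $\infty$. For $\alpha<0$ she showed that approximate solutions are exact [7].
- Gselmann [9] treated all $k$ on the closed domain, except when $M$ is a coordinate projection. The exception contains Shannon entropy and the Kullback–Leibler divergence.
- For $\alpha=1$, Morando [17] obtained a stability-type result which, as noted in [9], holds only on the rationals.

**Nonnegativity.** Aczél and Daróczy [1] conjectured that $S$ is the only nonnegative information function. Daróczy and Maksa [5] gave the counterexample $S(x)+d(x)^2/(x(1-x))$. Here $d\ne0$ is a *derivation* of $\mathbb R$, that is, an additive map with $d(xy)=xd(y)+yd(x)$.

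Lawrence [12] conjectured that every nonnegative information function equals $S$ at all algebraic points. Gselmann and Maksa [11] proved that the points of agreement are the points in $[0,1]$ of a field that is closed under real square roots and contains all real algebraic numbers of degree at most $3$. The full conjecture is Open Problem 1 of their survey [10].

### New results

**Theorem 1.** *Let $k\ge1$, $\alpha\in\mathbb R^k$ and $\varepsilon\ge0$. Let $f:U\to\mathbb R$ be any function for which the two sides of (2) always differ by at most $\varepsilon$. Then (2) has an exact solution $h$ with*

$$|f(x)-h(x)|\le163\,\varepsilon\qquad(x\in U).$$

*For $k=1$ and $\alpha>0$, the same holds for functions on $[0,1]$ and the closed domain.*

The case $k=\alpha=1$ solves Székelyhidi's problem. The projection cases with $k\ge2$ are also new, as is the existence of a constant independent of $\alpha$ and $k$. Note that $163<K(\alpha)$ for all $0<\alpha\neq1$. We do not claim that 163 is optimal.

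**Theorem 2.** *The nonnegative information functions are exactly the functions with $f(0)=f(1)=0$ and*

$$f(x)=S(x)+\frac{\beta(x,x)}{x(1-x)}\qquad(0<x<1),$$

*where $\beta:\mathbb R^2\to\mathbb R$ is symmetric, is a derivation in each variable, and satisfies $\beta(x,x)\ge0$. In particular, Lawrence's conjecture is true.*

To my knowledge, neither problem has been solved before.

### Method

In the two-variable form of (1), compatibility with composition and homogeneity under scaling are separate linear conditions. Equation (1) mixes the two, and we repair them one at a time. They resemble axioms of Baez, Fritz and Leinster [2], who characterize entropy through the information lost by a map of finite measure spaces.

We first give up homogeneity and make the loss exactly compatible with composition on a bounded range of masses. This is done by rolling the range into a circle and averaging over rotations. We then glue the scales together. A final average over dilations restores homogeneity.

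Several ingredients have earlier sources. The two-variable form of (1) and its link with the cocycle equation are classical [1]. The use of invariant means in stability theory is due to Székelyhidi (see [10]). Identity (4) below is essentially in [7]. The easy case of Proposition 5 is a version of the argument in [15, 9].

The proof of Theorem 1 uses only invariant means on commutative semigroups, Tychonoff's theorem, and Hyers' theorem on approximately additive maps. Sections 7 and 8 also use the following published facts, all recalled in [10, §2.1].

- **(F1)** Every information function has the form $\varphi(x)+\varphi(1-x)$, where $\varphi(uv)=u\varphi(v)+v\varphi(u)$ for $u,v\ge 0$ [1]. Every solution of (1) on the open domain has this form plus a term $bx$ [16].
- **(F2)** An information function bounded on a set of positive measure equals $S$ [6].
- **(F3)** A nonnegative information function equals $S$ at rational points [4] and is at least $S$ everywhere [5].

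## 2. Information loss

A *kernel* is a function $F:P^2\to\mathbb R$. It is *homogeneous* if $F(\lambda u,\lambda v)=M(\lambda)F(u,v)$ for all $\lambda\in P$. Homogeneous kernels correspond bijectively to functions on $U$ by

$$F(u,v)=M(u+v)\,f\Big(\frac v{u+v}\Big),\qquad f(x)=F(1-x,x).$$

We regard $F(u,v)$ as the information lost when an atom of mass $v$ is merged into an atom of mass $u$. Define

$$
\begin{aligned}
T_F(u;v,w)&=F(u,v)+F(u+v,w)-F(u,v+w),\\
E_F(u;v,w)&=T_F(u;v,w)-T_F(u;w,v)\\
&=F(u,v)+F(u+v,w)-F(u,w)-F(u+w,v),\\
\partial F(u,v,w)&=T_F(u;v,w)-F(v,w).
\end{aligned}
$$

Both $E_F$ and $\partial F$ compare the total losses of two ways of merging three atoms.

For a function $G$ of two or three variables in $P$, let $\|G\|\in[0,\infty]$ be the supremum of $|G|/M(s)$, where $s$ is the sum of the arguments.

Put $s=u+v+w$, $x=w/s$ and $y=v/s$. For homogeneous $F$, the quantity $E_F(u;v,w)/M(s)$ is the left side of (2) minus the right side. So the hypothesis of Theorem 1 says that $\|E_F\|\le\varepsilon$. We must find a homogeneous $F'$ with $E_{F'}=0$ and $\|F-F'\|\le163\varepsilon$.

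Expanding the definitions gives, for every kernel,

$$T_F(z;u,v)+T_F(z;u+v,w)-T_F(z;u,v+w)=T_F(z+u;v,w),\tag{3}$$

$$T_F(u+t;v,w)-T_F(u;v,w)=E_F(u;t,v)+E_F(u+v;t,w)-E_F(u;t,v+w).\tag{4}$$

Writing $F^\top(u,v)=F(v,u)$, we also have

$$\partial(F^\top)(u,v,w)=-\partial F(w,v,u),\tag{5}$$

$$\partial F(u,v,w)=E_F(v;u,w)\quad\text{if }F=F^\top.\tag{6}$$

A *cocycle* is a kernel with $\partial F=0$. By (6), homogeneous symmetric cocycles give exact solutions of (2). For any function $b$, the kernel

$$\delta b(u,v)=b(u)+b(v)-b(u+v)$$

is a symmetric cocycle.

For a downward closed set $B\subset P$, a *kernel on $B$* is a function defined on the pairs $(u,v)\in P^2$ with $u+v\in B$. Its $\partial$ is defined on the triples with sum in $B$.

### Generalized limits

Let $\Gamma$ be an abelian group and $C$ a subsemigroup with $\Gamma=C-C$. Say that a statement about $z\in\Gamma$ holds *eventually* if it holds on some translate $a+C$. Any two translates contain a common translate, because $a+c=a'+c'$ for suitable $c,c'\in C$.

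Choose an invariant mean $m$ on the commutative semigroup $C$. If $g$ is defined and bounded on $a+C$, set

$$\operatorname{Lim}_z g(z)=m\big(c\mapsto g(a+c)\big).$$

By invariance of $m$, this is independent of $a$. The functional $\operatorname{Lim}$ is linear, fixes constants, and is invariant under all translations of $\Gamma$. If $|g|\le K$ eventually, then $|\operatorname{Lim}g|\le K$.

When $\Gamma$ is the multiplicative group $P$ and $C=U$, we write $\operatorname{Lim}_{z\to0}$. In this case "eventually" means "for all sufficiently small $z$", and the functional is invariant under dilations.

## 3. Reduction to symmetric kernels

In Sections 3–5 we assume that all $\alpha_i\ge0$. Then $M$ is continuous and nondecreasing.

**Lemma 3.** *Let $F$ be homogeneous with $\|E_F\|\le\varepsilon$. There are homogeneous kernels $R$ and $\Phi$ such that $E_R=0$, $\Phi$ is symmetric, and*

$$\|\partial\Phi\|\le3\varepsilon,\qquad\|F-R-\Phi\|\le7\varepsilon.$$

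*Proof.* By (4),

$$|T_F(u';v,w)-T_F(u;v,w)|\le3\varepsilon M(u'+v+w)\qquad(u<u').\tag{7}$$

In particular $T_F(z;v,w)$ is bounded for $z<1$ when $v,w$ are fixed. Define

$$G(v,w)=\operatorname{Lim}_{z\to0}T_F(z;v,w).$$

Dilation invariance shows that $G$ is homogeneous. The bound on $E_F$ gives $\|G-G^\top\|\le\varepsilon$. By (3),

$$T_G(u;v,w)=\operatorname{Lim}_{z\to0}T_F(z+u;v,w).$$

Applying (7) to the pairs $z<z+u$ and $u<z+u$ gives, respectively,

$$\|\partial G\|\le3\varepsilon,\qquad\|T_{F-G}\|\le3\varepsilon.$$

Put $\Phi=(G+G^\top)/2$. Then $\|G-\Phi\|\le\varepsilon/2$, and $\|\partial\Phi\|\le3\varepsilon$ by (5).

It remains to approximate $F-G$. Put $\psi(s)=(F-G)(s,1-s)$ for $s\in U$. Evaluating $T_{F-G}$ at $(st;\,s(1-t),\,1-s)$ gives

$$|\psi(s)+M(s)\psi(t)-\psi(st)|\le3\varepsilon\qquad(s,t\in U).\tag{8}$$

We claim that there is a function $\psi_0$ with

$$\psi_0(st)=\psi_0(s)+M(s)\psi_0(t),\qquad|\psi-\psi_0|\le\tfrac{13}2\varepsilon.$$

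If $\alpha=0$, Hyers' limit $\psi_0(s)=\lim_n2^{-n}\psi(s^{2^n})$ works, with error at most $3\varepsilon$. If $\alpha\ne0$, compare (8) with the inequality obtained by exchanging $s$ and $t$. This gives

$$|(1-M(s))\psi(t)-(1-M(t))\psi(s)|\le6\varepsilon.$$

Fix $s$ with $M(s)=1/13$. Then $\psi_0(t)=\frac{13}{12}\psi(s)(1-M(t))$ works.

Set $R(u,v)=M(u+v)\psi_0(u/(u+v))$. Every triple with sum $1$ has the form $(st,s(1-t),1-s)$. Hence $T_R=0$ by homogeneity, and so $E_R=0$. Finally, $\|F-G-R\|\le13\varepsilon/2$, so $\|F-R-\Phi\|\le7\varepsilon$. ∎

## 4. The circle lemma

The permitted error $\eta M(u+v+w)$ in the cocycle equation grows with the mass, so we cannot average it over all translations of $P$. Instead we average over the rotations of a circle, on which the mass stays bounded.

Let $B=\{u\in P:u_1<1\}$.

**Lemma 4.** *Let $\Phi$ be a symmetric kernel on $B$.*

*(a) If $|\partial\Phi|\le\eta$, there is a symmetric cocycle $\Psi$ on $B$ with $|\Phi-\Psi|\le2\eta$.*

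*(b) If $\partial\Phi=0$ and $|\Phi|\le K$, there is a function $b:B\to\mathbb R$ with $\Phi=\delta b$ and $|b|\le2K$.*

In (a), $\Phi$ need not be bounded or measurable.

*Proof.* Fix $e\in B$. We first prove both conclusions on the box $\{u\in P:u<e\}$.

**The circle.** For $z\in\mathbb R^k$, let $[z]$ be the unique point of $z+\mathbb Ze$ whose first coordinate lies in $(0,e_1]$. We use the generalized limit for the additive group $\mathbb R^k$ and the open cone

$$C=\{z:\ z_j/e_j>z_1/e_1\ \text{ for }2\le j\le k\}.$$

For $k=1$ this means $C=\mathbb R$. If $z\in C$, then $[z]\in C$, so all coordinates of $[z]$ are positive and $[z]\in B$.

For $0<u<e$, the difference $[z+u]-[z]$ is either $u$ or $u-e$. In the second case we say that the step $u$ from $z$ *wraps*. Define

$$
\sigma(z,u)=
\begin{cases}
\Phi([z],u)&\text{if the step does not wrap},\\
\Phi(u,e-u)-\Phi([z+u],e-u)&\text{if it wraps}.
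\end{cases}
$$

This is defined whenever $z,z+u\in C$, and hence eventually in $z$. Indeed, the pairs of arguments have sums $[z+u]$, $e$ and $[z]$, all of which lie in $B$.

For $u+v<e$, put $w=e-u-v$ and

$$\Theta(z;u,v)=\sigma(z,u)+\sigma(z+u,v)-\sigma(z,u+v).$$

**Claim.** If $|\partial\Phi|\le\eta$, then eventually in $z$,

$$|\Theta(z;u,v)-\Phi(u,v)|\le2\eta.\tag{9}$$

Since $u_1+v_1<e_1$, at most one of the successive steps $u,v$ wraps. The step $u+v$ wraps exactly when one of them does. So there are three cases.

*Neither step wraps.* With $t=[z]$,

$$\Theta=\Phi(t,u)+\Phi(t+u,v)-\Phi(t,u+v)=\Phi(u,v)+\partial\Phi(t,u,v).$$

*The first step wraps.* With $t=[z+u]$, we have $[z+u+v]=t+v$ and $[z]=t+v+w$. Thus

$$
\begin{aligned}
\Theta&=\Phi(u,v+w)-\Phi(t,v+w)+\Phi(t,v)-\Phi(u+v,w)+\Phi(t+v,w)\\
&=\Phi(u,v)-\partial\Phi(u,v,w)+\partial\Phi(t,v,w).
\end{aligned}
$$

*The second step wraps.* With $t=[z+u+v]$, we have $[z]=t+w$ and $[z+u]=t+w+u$. Using symmetry,

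$$
\begin{aligned}
\Theta&=\Phi(t+w,u)+\Phi(v,w+u)-\Phi(t,w+u)-\Phi(u+v,w)+\Phi(t,w)\\
&=\Phi(u,v)+\partial\Phi(w,u,v)+\partial\Phi(t,w,u).
\end{aligned}
$$

Every triple at which $\partial\Phi$ is evaluated has its sum in $B$. This proves (9).

**Averaging.** By (9), $\Theta$ is eventually bounded in $z$, even if $\sigma$ is not. So we may define

$$\Psi_e(u,v)=\operatorname{Lim}_z\Theta(z;u,v),$$

and $|\Psi_e-\Phi|\le2\eta$. For $u+v+y<e$, expanding in terms of $\sigma$ gives

$$\Theta(z;u,v)+\Theta(z;u+v,y)-\Theta(z;u,v+y)=\Theta(z+u;v,y).$$

Translation invariance of $\operatorname{Lim}$ now gives $\partial\Psi_e=0$. By (5), the kernel $(\Psi_e+\Psi_e^\top)/2$ proves (a) on the box.

In (b) we have $|\sigma|\le2K$, and (9) holds with $\eta=0$. So $b_e(u)=\operatorname{Lim}_z\sigma(z,u)$ satisfies $|b_e|\le2K$ and $\delta b_e=\Phi$ on the box.

**Passing to $B$.** The kernels on $B$ within $2\eta$ of $\Phi$ form a compact space in the product topology. Those that restrict to a symmetric cocycle on the box below $e$ form a nonempty closed subset. Every finite subset of $B$ has a strict upper bound in $B$. Hence these closed subsets have the finite intersection property, and any element of their intersection proves (a). The same argument in $[-2K,2K]^B$ proves (b). ∎

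## 5. Restoring homogeneity

**Proposition 5.** *Let $\Phi$ be a homogeneous symmetric kernel with $\|\partial\Phi\|\le\eta$. Then there is a homogeneous symmetric cocycle $\Psi$ with $\|\Phi-\Psi\|\le52\eta$.*

*Proof.* **Case 1: exactly one $\alpha_i$ is positive.** We may assume $M(u)=u_1^{\alpha_1}$. Choose $\lambda\in P$ with $M(\lambda)=2$. For $n\in\mathbb Z$ put

$$B_n=\lambda^nB=\{u\in P:M(u)<2^n\}.$$

On $B_0=B$ we have $|\partial\Phi|\le\eta$. Lemma 4(a) gives a symmetric cocycle $\Psi_0$ on $B_0$ within $2\eta$ of $\Phi$. Define

$$\Psi_n(u,v)=2^n\Psi_0(\lambda^{-n}u,\lambda^{-n}v).$$

This is a symmetric cocycle on $B_n$. Since $\Phi$ is homogeneous, $|\Psi_n-\Phi|\le2\eta\,2^n$ there.

On $B_0$, the symmetric cocycle $\Psi_1-\Psi_0$ is bounded by $6\eta$. By Lemma 4(b), it equals $\delta b$ for some $b$ with $|b|\le12\eta$. Put $b_n(u)=2^nb(\lambda^{-n}u)$ for $u\in B_n$, and $b_n=0$ on $P\setminus B_n$. Then

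$$\Psi_{n+1}-\Psi_n=\delta b_n\quad\text{on }B_n.\tag{10}$$

The series $r_N=\sum_{n<N}b_n$ converges absolutely. It satisfies $|r_N|\le12\eta\,2^N$ and vanishes outside $B_{N-1}$. By (10),

$$\Psi_{N+1}-\delta r_{N+1}=\Psi_N-\delta r_N\quad\text{on }B_N.$$

These kernels therefore glue to a symmetric cocycle $\Psi^*$ on $P$.

Given $u,v$, choose $N$ with $2^{N-1}\le M(u+v)<2^N$. Then $r_N(u+v)=0$, so

$$|\Psi^*(u,v)-\Phi(u,v)|\le(2+12+12)\,\eta\,2^N\le52\eta\,M(u+v).$$

For each $z\in P$, the kernel $\Psi^*(zu,zv)/M(z)$ is a symmetric cocycle satisfying the same estimate. In particular it is bounded in $z$ for fixed $u,v$. Hence

$$\Psi(u,v)=\operatorname{Lim}_{z\to0}\frac{\Psi^*(zu,zv)}{M(z)}$$

is a symmetric cocycle with $\|\Phi-\Psi\|\le52\eta$. Dilation invariance makes it homogeneous.

**Case 2: $\alpha=0$, or at least two $\alpha_i$ are positive.** Put $\nu(x)=M(x)+M(1-x)-1$. There is $y\in U$ with $|\nu(y)|\ge1/2$. Indeed, if $\alpha=0$ then $\nu=1$. If $\alpha_i,\alpha_j>0$ with $i\ne j$, then $\nu(y)\to-1$ as $y_i\to0$ and $y_j\to1$.

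Let $W(a,b,c,d)=\Phi(a,b)+\Phi(c,d)+\Phi(a+b,c+d)$. By symmetry of $\Phi$,

$$W(a,b,c,d)-W(a,c,b,d)=\partial\Phi(b,a,c)-\partial\Phi(a+b,c,d)+\partial\Phi(a+c,b,d).$$

Take $(a,b,c,d)=(xy,\ x(1-y),\ (1-x)y,\ (1-x)(1-y))$. Homogeneity gives

$$|\nu(x)\Phi(y,1-y)-\nu(y)\Phi(x,1-x)|\le3\eta.$$

So the homogeneous symmetric cocycle $\Psi=\nu(y)^{-1}\Phi(y,1-y)\,\delta M$ satisfies $\|\Phi-\Psi\|\le6\eta$. ∎

## 6. Proof of Theorem 1

Let $F$ be the homogeneous kernel of $f$, so that $\|E_F\|\le\varepsilon$.

**All $\alpha_i\ge0$.** Take $R$ and $\Phi$ from Lemma 3. Take $\Psi$ from Proposition 5 with $\eta=3\varepsilon$. Then $R+\Psi$ is homogeneous, $E_{R+\Psi}=0$, and

$$\|F-R-\Psi\|\le7\varepsilon+156\varepsilon=163\varepsilon.$$

So $h(x)=(R+\Psi)(1-x,x)$ is the required solution.

**Some $\alpha_i<0$.** Subtract from (4) the same identity with $v$ and $w$ exchanged. This expresses $E_F(u;v,w)$ as a signed sum of seven values of $E_F$. Each is bounded by $\varepsilon M(t+p)$ for some $p\in P$ independent of $t$. Let $t_i\to\infty$ with the other coordinates fixed. We obtain $E_F=0$, so we may take $h=f$.

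**The closed domain, for $k=1$ and $\alpha>0$.** The function $x^\alpha$ is an exact solution on the closed domain. After subtracting $f(1)x^\alpha$, we may assume $f(1)=0$.

Taking $y=0$ and letting $x\to1$ gives $|f(0)|\le\varepsilon$. Taking $y=1-x$ gives $|f(x)-f(1-x)|\le\varepsilon$ on $(0,1)$. Hence $\Phi=(F+F^\top)/2$ satisfies $\|F-\Phi\|\le\varepsilon/2$. By (6),

$$\|\partial\Phi\|=\|E_\Phi\|\le\varepsilon+4\cdot\varepsilon/2=3\varepsilon.$$

Take $\Psi$ from Proposition 5. Put $h(x)=\Psi(1-x,x)$ on $(0,1)$ and $h(0)=h(1)=0$. Then $h$ solves the equation on the open domain. It solves it trivially when $xy=0$, and by symmetry when $x+y=1$. Finally, $|f-h|\le157\varepsilon$ on $[0,1]$. ∎

## 7. Robust characterizations of Shannon entropy

We use the following consequence of (F2). *If $h(x)=h(1-x)$ solves (1) on the open domain and is bounded on a set of positive measure, then $h$ is a multiple of $S$.* Indeed, extend $h$ by zero at the endpoints and apply (F2) to $h+(1-h(1/2))S$.

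**Corollary 6.** *Suppose $f$ satisfies (1) up to $\varepsilon$ on the open domain and is bounded on a set of positive measure, as every measurable function is. Then there are $a,b\in\mathbb R$ with*

$$|f(x)-aS(x)-bx|\le163\varepsilon\qquad(0<x<1).$$

*Proof.* Take $h$ from Theorem 1. By (F1), $h(x)-bx$ is a symmetric solution for some $b$. It is bounded on a set of positive measure, so it is a multiple of $S$. ∎

We also obtain a robust form of Faddeev's theorem, with constants independent of the number of outcomes. Let $H$ be Shannon entropy in bits.

**Corollary 7.** *Let $I$ be a permutation-invariant real function on positive probability vectors of length at least $2$, measurable on those of length $2$. Suppose that for all $n\ge3$, with $s=p_1+p_2$,*

$$|I(p_1,\dots,p_n)-I(s,p_3,\dots,p_n)-sI(p_1/s,p_2/s)|\le\varepsilon s.$$

*Then there is $a\in\mathbb R$ such that $|I(p)-aH(p)|\le105\,\varepsilon\,(1+H(p))$ for all $p$.*

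*Proof.* Apply the hypothesis to $(1-x-y,y,x)$ and $(1-x-y,x,y)$. It follows that the symmetric function $f(x)=I(1-x,x)$ satisfies (1) up to $2\varepsilon$. By (6), Proposition 5 and the observation above, $|f-aS|\le104\varepsilon$ for some $a$.

Put $J=I-aH$, and set $J=0$ on the one-point distribution. Merging two outcomes of total mass $s$ changes $J$ by at most $105\varepsilon s$. Merge all outcomes along a Huffman tree. The sum of the merged masses is the expected codeword length, which is at most $1+H(p)$. ∎

## 8. Proof of Theorem 2

Here $k=\alpha=1$, and the hypothesis is that information loss is nonnegative.

Steps 1 and 2 below follow the theory of near-derivations of Lawrence, Mess and Zorzitto [13] and Maksa [14], in which additive and biadditive functions already appear. The main new point is Step 3. It was suggested by the construction of derivations from Dirichlet forms [3].

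**Sufficiency.** Given $\beta$, put $q(u)=\beta(u,u)/u$ for $u>0$. The derivation rules give

$$q(s(1-x))+q(sx)-q(s)=s\,\frac{\beta(x,x)}{x(1-x)}.$$

So $\delta q$ is a nonnegative homogeneous symmetric cocycle. Also $\beta(1/2,1/2)=0$. The stated formula therefore defines a nonnegative information function.

**Necessity.** Let $f$ be a nonnegative information function.

*Step 1: convexity.* By (F1), we can write $f(x)-S(x)=\varphi(x)+\varphi(1-x)$, where $\varphi(u)=u\ell(u)$ and $\ell(uv)=\ell(u)+\ell(v)$ for $u,v>0$. The loss kernel of $f-S$ is $\delta\varphi$.

By (F3), $\delta\varphi$ is nonnegative and vanishes on rational pairs. So $\varphi$ is subadditive on $(0,\infty)$ and additive on the positive rationals. Since $\varphi(1)=0$, it vanishes on the positive rationals. Hence $\varphi(ru)=r\varphi(u)$ for rational $r>0$.

Fix $x\in\mathbb R$, and let $J_x=\{t\in\mathbb R:1+tx>0\}$. On $J_x\cap\mathbb Q$, the function $t\mapsto\varphi(1+tx)$ is convex with respect to rational weights. Its difference quotients are therefore monotone, so it extends to a convex function $p_x$ on $J_x$. Let $D(x)$ be the right derivative of $p_x$ at $0$. For rational $t\downarrow0$,

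$$\varphi(1+tx)=tD(x)+o(t),\qquad\ell(1+tx)=tD(x)+o(t).\tag{11}$$

The identity $1+t(x+y)=\frac12(1+2tx)+\frac12(1+2ty)$ shows that $D$ is subadditive. Moreover,

$$\ell(1+tx)+\ell(1-tx)=\ell(1-t^2x^2)=O(t^2),$$

so $D$ is odd. Hence $D$ is additive, and (11) holds as rational $t\to0$ from either side. Also $D(1)=0$.

*Step 2: a nonnegative form.* Define a symmetric biadditive function $\beta$ by

$$2\beta(x,y)=xD(y)+yD(x)-D(xy).\tag{12}$$

Since $\varphi$ is subadditive and $\varphi(2)=0$, for small rational $t$ we have

$$
\begin{aligned}
0&\le\varphi(1+tx)+\varphi(1-tx)\\
&=\ell(1-t^2x^2)+tx\big(\ell(1+tx)-\ell(1-tx)\big)=2t^2\beta(x,x)+o(t^2).
\end{aligned}
$$

Thus $\beta(x,x)\ge0$.

*Step 3: $\beta$ is a derivation in each variable.* Fix $x,w\in\mathbb R$. For rational $r$,

$$0\le\beta(wx-rw,wx-rw)=\beta(wx,wx)-2r\beta(wx,w)+r^2\beta(w,w).$$

The polynomial on the right is therefore nonnegative for all real $r$. Take $r=x$ and expand using (12). The result is $A_x(w^2)\ge0$, where

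$$A_x(z)=-D(zx^2)+2xD(zx)-x^2D(z).$$

The function $A_x$ is additive and nonnegative on $[0,\infty)$, so it is linear. Hence

$$A_x(z)=zA_x(1)=2z\beta(x,x).$$

Polarizing in $x$ gives

$$-D(zxy)+xD(zy)+yD(zx)-xyD(z)=2z\beta(x,y).$$

By (12), the left side equals $2\beta(zx,y)-2x\beta(z,y)$. Therefore

$$\beta(zx,y)=x\beta(z,y)+z\beta(x,y).$$

*Step 4: $D$ determines $\varphi$.* For $u>0$ put $\varphi_0(u)=D(u)+\beta(u,u)/u$. By (12) and Step 3,

$$\varphi_0(uv)=u\varphi_0(v)+v\varphi_0(u).$$

So $\chi(u)=(\varphi(u)-\varphi_0(u))/u$ satisfies $\chi(uv)=\chi(u)+\chi(v)$.

For rational $t\in J_x$, the value $\varphi_0(1+tx)$ agrees with the smooth function

$$q_x(t)=tD(x)+\frac{t^2\beta(x,x)}{1+tx}.$$

By (11), it follows that $\chi(1+sw)=o(s)$ as rational $s\to0$, for every real $w$.

Fix $x>-1$, so that $[0,1]\subset J_x$. The continuous function

$$\kappa(t)=\frac{p_x(t)-q_x(t)}{1+tx}$$

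equals $\chi(1+tx)$ at rational $t$. For rational $t$ and rational $s\to0$,

$$\kappa(t+s)-\kappa(t)=\chi\Big(1+\frac{sx}{1+tx}\Big)=o(s).$$

By continuity of $\kappa$, it follows that $\kappa'(t)=0$ at every rational $t\in J_x$. At these points $p_x'=q_x'+x\kappa$.

The right side of this equality is continuous, and the one-sided derivatives of the convex function $p_x$ are monotone. So $p_x$ is differentiable and $p_x'=q_x'+x\kappa$ throughout $J_x$. Hence $\kappa'=0$ throughout $J_x$, and

$$\chi(1+x)=\kappa(1)=\kappa(0)=0.$$

Thus $\varphi=\varphi_0$.

Finally, $D(x)+D(1-x)=0$ and $\beta(1-x,1-x)=\beta(x,x)$. Therefore

$$f(x)-S(x)=\varphi_0(x)+\varphi_0(1-x)=\frac{\beta(x,x)}{x(1-x)}.$$

**Lawrence's conjecture.** Let $x\in(0,1)$ be algebraic, with minimal polynomial $\pi$ over $\mathbb Q$. Then

$$0=\beta(\pi(x),x)=\pi'(x)\beta(x,x),$$

and $\pi'(x)\ne0$. Hence $\beta(x,x)=0$ and $f(x)=S(x)$. ∎

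## References

1. J. Aczél, Z. Daróczy, *On Measures of Information and Their Characterizations*, Academic Press, 1975.
2. J. C. Baez, T. Fritz, T. Leinster, A characterization of entropy in terms of information loss, *Entropy* 13 (2011), 1945–1957.
3. F. Cipriani, J.-L. Sauvageot, Derivations as square roots of Dirichlet forms, *J. Funct. Anal.* 201 (2003).
4. Z. Daróczy, I. Kátai, Additive zahlentheoretische Funktionen und das Mass der Information, *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.* 13 (1970).
5. Z. Daróczy, Gy. Maksa, Nonnegative information functions, *Colloq. Math. Soc. J. Bolyai* 21 (1979).
6. G. T. Diderrich, Boundedness on a set of positive measure and the fundamental equation of information, *Publ. Math. Debrecen* 33 (1986).
7. E. Gselmann, Hyperstability of a functional equation, arXiv:1307.0631.
8. E. Gselmann, Recent results on the stability of the parametric fundamental equation of information, *Acta Math. Acad. Paedagog. Nyházi.* 25 (2009), 65–84.
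9. E. Gselmann, Stability type results concerning the fundamental equation of information of multiplicative type, arXiv:1307.0666.
10. E. Gselmann, Gy. Maksa, Some functional equations related to the characterizations of information measures and their stability, arXiv:1307.0816.
11. E. Gselmann, Gy. Maksa, The Shannon field of non-negative information functions, *Sci. Math. Jpn.* 69 (2009).
12. J. Lawrence, The Shannon kernel of a non-negative information function, *Aequationes Math.* 23 (1981).
13. J. Lawrence, G. Mess, F. Zorzitto, Near derivations and information functions, *Proc. Amer. Math. Soc.* 76 (1979), 117–122.
14. Gy. Maksa, On near derivations, *Proc. Amer. Math. Soc.* 81 (1981), 406–408.
15. Gy. Maksa, The stability of the entropy of degree alpha, *J. Math. Anal. Appl.* 346 (2008), 17–21.
16. Gy. Maksa, C. T. Ng, The fundamental equation of information on open domain, *Publ. Math. Debrecen* 33 (1986).
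17. A. Morando, A stability result concerning Shannon entropy, *Aequationes Math.* 62 (2001).
18. L. Székelyhidi, 38. Problem (in Report of Meeting), *Aequationes Math.* 41 (1991), 302.
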